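\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\gen#1{\langle #1\rangle}

\begin{document}

\title{Deciding the existence of knot group epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Epimorphisms between knot groups are usually found by a search or a special construction, and ruled out by invariants such as twisted Alexander polynomials. These methods are not known to settle every case. We give an algorithm which decides, for any two knots, whether the group of the first maps onto the group of the second, and whether it does so preserving meridians. We also give an algorithm which lists all knots whose groups are quotients of a given knot group. Along the way we show that the solvability of finite systems of equations is decidable in every knot group.
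\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$, with exterior $E(K)$ and group $G(K)=\pi_1E(K)$. We write $K\ge K'$ if there is an epimorphism $G(K)\to G(K')$. On prime knots this is a partial order. The basic problem about it is to tell whether it holds for two given knots.

Much is known in special cases. Kitano and Suzuki~\cite{KS} and Horie, Kitano, Matsumoto and Suzuki~\cite{HKMS} treated prime knots with at most 11 crossings, by combining explicit homomorphisms with the twisted Alexander obstruction of~\cite{KSW}. Epimorphisms from 2-bridge knot groups are understood through \cite{ORS,BBReW,ALSS}. For general knots, Agol and Liu~\cite{AL} proved Simon's conjecture that only finitely many knot groups are quotients of a given one, and S\'anchez-Peralta~\cite{SP} recently proved that $K\ge K'$ implies the genus inequality $g(K)\ge g(K')$.

A homomorphism of knot groups is \emph{meridional} if it sends a meridian to a meridian, with either orientation. Cha and Suzuki~\cite{CS} found prime knots $K\ge K'$ which admit no meridional epimorphism, so the basic problem has two different versions. Their proofs of non-existence rest on twisted Alexander polynomials, and for most of their candidate pairs the computation was left inconclusive.

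\subsection*{The decision problem}

If an epimorphism exists, a search will find it. The difficulty is to certify that there is none. For arbitrary finitely presented groups this cannot always be done, since triviality is undecidable.

\begin{question}
Is there an algorithm which decides whether $K\ge K'$?
\end{question}

The finiteness theorem of Agol and Liu does not answer this, because there may be infinitely many conjugacy classes of homomorphisms between two given knot groups. A homomorphism is a solution of a system of equations in $G(K')$, and solvability of such systems is decidable when $K'$ is hyperbolic, by Dahmani~\cite{Da}, or a torus knot, by Liang~\cite{Li}. These results do not cover general satellite knots. Moreover, surjectivity is not expressed by equations.

Our main result answers the question for all knots, in both versions.

\begin{theorem}\label{thm:main}
There is an algorithm which, given diagrams of knots $K$ and $K'$, decides each of the following:
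\begin{enumerate}
\item whether there is an epimorphism $G(K)\to G(K')$;
\item whether there is a meridional epimorphism $G(K)\to G(K')$;
\item whether there is a proper degree one map $E(K)\to E(K')$.
\end{enumerate}
\end{theorem}

It leads to an algorithmic form of Simon's conjecture.

\begin{theorem}\label{thm:list}
There is an algorithm which, given a diagram of a knot $K$, outputs the finite list of all knots $K'$ with $K\ge K'$.
\end{theorem}

We make no claim about running times. The proofs are arranged as follows. In Section~\ref{sec:equations} we decide systems of equations with congruence conditions in any knot group. For this we drill a graph out of the knot exterior and use an area estimate to lift solutions to the drilled manifold, whose group is much simpler. Lifting solutions to a simpler group is the strategy of Rips and Sela~\cite{RS} and of~\cite{Da}; the area estimate replaces their canonical representatives. In Section~\ref{sec:images} we show that the non-existence of an epimorphism is always detected by a congruence condition, and we prove Theorem~\ref{thm:main}. In Section~\ref{sec:list} we follow the scheme of Agol and Liu with computable bounds, and we prove Theorem~\ref{thm:list}.

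\section{Equations in knot groups}\label{sec:equations}

Every knot exterior has a degree one map onto the solid torus, so from now on $K'$ is nontrivial. Put $N=E(K')$ and $\Gamma=\pi_1N$, with base point on $\partial N$. In this section we prove the following.

\begin{theorem}\label{thm:equations}
There is an algorithm for the following problem. Given $K'$, a finite system of equations in unknowns $x_i$ with constants in $\Gamma$, a homomorphism $q$ from $\Gamma$ to a finite group, and prescribed values $q(x_i)$, decide whether the system has a solution in $\Gamma$ with these values.
\end{theorem}

We recall the JSJ decomposition of $N$; see \cite{JS,Bu}. Its dual graph is a tree. The piece $N_0$ containing $\partial N$ is the \emph{root}. Each piece is hyperbolic or Seifert fibered, and a Seifert piece is a torus knot exterior, a cable space or a composing space. Its base orbifold is planar and has a complete hyperbolic structure of finite area at least $\pi/3$; we fix one. Adjacent Seifert pieces have different fiber slopes. A subgroup $\Z^2$ of $\Gamma$ fixes a vertex, and at most one edge, of the Bass--Serre tree.

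The decomposition and the Seifert fibrations can be computed~\cite{JT}. So can a geodesic triangulation of each hyperbolic piece, with finite and ideal vertices, described by algebraic numbers~\cite{Ku}.

\subsection{Straightening a 2-complex}

We use a straightening similar to that in~\cite{AL}. Regard the boundary of a hyperbolic piece, or of a base orbifold, as lying at infinity: its points are the endpoints of the geodesic rays which run straight out the cusps. In the universal cover of $N$, the components of the preimages of the pieces are called \emph{blocks}. The components of the preimages of $\partial N$ and of the JSJ tori are called \emph{walls}.

Two distinct walls of a block are joined by a \emph{connector}. In a hyperbolic block this is the geodesic between the two parabolic points. In a Seifert block it is the vertical strip over the corresponding geodesic of the base. Three distinct walls of a block determine an ideal triangle, whose closure is a \emph{hexagon} with sides alternately in walls and connectors. In a Seifert block we take a section over the hexagon of the base. We use the same words for the images of these objects in~$N$.

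Two walls $W$ and $W'$ are joined by a shortest sequence of walls in which consecutive terms share a block. The \emph{chain} from $W$ to $W'$ is the union of these walls and the connectors between consecutive ones. It is simply connected. For each $\gamma\in\Gamma$, join the base point to its $\gamma$-translate within the chain between their walls, and let $\omega_\gamma$ be the resulting loop in~$N$.

A \emph{triangular complex} is a finite 2-complex with one vertex whose faces are triangles.

\begin{lemma}\label{lem:straight}
Let $P$ be a triangular complex. Every homomorphism $\varphi\colon\pi_1P\to\Gamma$ is induced by a map $f\colon P\to N$ with the following properties. Each edge $x$ is sent to $\omega_{\varphi(x)}$. Each face, except for at most one disk which parametrizes a hexagon, is sent into the union of $\partial N$, the JSJ tori and finitely many connectors.
\end{lemma}

\begin{proof}
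Define $f$ on the edges as stated. The boundary of a face lifts to a loop in the union of three chains which join three walls in pairs. In the tree of walls and blocks they form a tripod, and along each leg two of the chains coincide. If no block contains three different connectors of these chains, the union is simply connected. Otherwise exactly one block does, and the loop is freely homotopic in the union to the boundary of a hexagon.
\end{proof}

For a graph $\alpha\subset N$, we say that $f$ \emph{meets $\alpha$ in $m$ points} if $f^{-1}(\alpha)$ consists of $m$ interior points of faces, at which $f$ is transverse to edges of~$\alpha$. Suppose $P$ has $n$ faces. The hexagons of Lemma~\ref{lem:straight} then have total area at most $\pi n$, where area in a Seifert piece is measured in the base. By averaging over the base we obtain:
\begin{equation}\label{eq:fiber}
\text{each Seifert piece has a regular fiber which $f$ meets in at most $3n$ points.}
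\end{equation}

\subsection{Drilling out a graph}

Fix generators $c_1,\dots,c_s$ of $\Gamma$. Let $\alpha$ consist of one regular fiber in each Seifert piece and the dual 1-skeleton of the triangulation of each hyperbolic piece. We draw the latter as a simplicial graph with geodesic edges, and choose $\alpha$ disjoint from the connectors used by the loops~$\omega_{c_i}$.

\begin{lemma}\label{lem:bounded}
One can compute an integer $C$ with the following property. If $P$ is a triangular complex with $n$ faces, then every $\varphi\colon\pi_1P\to\Gamma$ is induced by a map which meets $\alpha$ in at most $Cn$ points and sends each edge $x$ with $\varphi(x)=c_i$ to~$\omega_{c_i}$.
\end{lemma}

\begin{proof}
Take $f$ from Lemma~\ref{lem:straight}. It suffices to move $\alpha$, by an ambient isotopy supported away from the $\omega_{c_i}$, until $f$ meets it in at most $Cn$ points. We then apply the inverse isotopy to~$f$.

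In a Seifert piece, fix a small disk $D$ in the base about the image of $\alpha$, avoiding the cone points and the images of the $\omega_{c_i}$. The fiber over a random point of $D$ is met by $f$ in at most $\pi n/\operatorname{area}(D)$ points on average.

In a hyperbolic piece, compute $\epsilon>0$ so small that:
\begin{itemize}
\item each edge of $\alpha$ has length at least $4\epsilon$, and its $2\epsilon$-neighborhood is embedded and misses the $\omega_{c_i}$;
\item the graph stays embedded when its vertices move by at most $\epsilon$ and its edges are kept geodesic.
\end{itemize}
Choose the new vertices independently and uniformly in the $\epsilon$-balls about the old ones. Let $v$ be the volume of such a ball, and let $L$ bound the lengths of the new edges.

Consider a new edge $xy$, and condition on $x$. The direction of the edge at $x$ has probability density at most $\kappa=2\epsilon v^{-1}\sinh^2L$ on the unit sphere. At distance at least $\epsilon$ from $x$, radial projection to this sphere multiplies area by at most $\epsilon^{-2}$. So the expected number of intersections of the edge with the hexagons, at distance at least $\epsilon$ from $x$, is at most $\kappa\epsilon^{-2}\pi n$. Every point of the edge is at least $\epsilon$ from one of its ends. Summing over the ends of all edges bounds the expected total by a computable multiple of~$n$.

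Almost surely the new graph misses the finitely many connectors used by $f$ and is transverse to the hexagons. This proves the lemma.
\end{proof}

We now describe $\widehat\Gamma=\pi_1(N-\alpha)$. A drilled hyperbolic piece deformation retracts onto the union of its boundary tori and a graph. Let $v$ be a Seifert piece with regular fiber $h_v$. Since its base is planar, the group of the drilled piece is the free product of the groups of the original boundary tori and of the exceptional fibers, amalgamated along~$\gen{h_v}$.

Let $\tau$ run over $\partial N$, the JSJ tori and the exceptional fibers, and let $A_\tau$ be the group of $\tau$, which is $\Z^2$ or $\Z$. Then $\widehat\Gamma$ is obtained from the free product of the $A_\tau$ and a free group $F$ by identifying, for each $v$, the copies of $h_v$ in the groups $A_\tau$ with $\tau$ incident to $v$. The incidence graph is a forest.

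\subsection{Reduction to graph products}

A \emph{graph product of cyclic groups} is obtained from a free product of finitely many cyclic groups by making certain pairs of factors commute. The next lemma is in the spirit of the virtual retractions of Haglund and Wise~\cite{HW}.

\begin{lemma}\label{lem:retract}
One can compute a graph product of cyclic groups $\Lambda$, a finite index subgroup $\Lambda_0$ containing a copy of $\widehat\Gamma$, and a retraction $r\colon\Lambda_0\to\widehat\Gamma$.
\end{lemma}

\begin{proof}
Let $d$ be a common multiple of the orders of the exceptional fibers and of the indices $[A_\tau:\gen{h_u,h_v}]$ for tori $\tau$ between Seifert pieces $u$ and $v$. Introduce symbols $t_v$ with $t_v^d=h_v$. We embed each $A_\tau$ with finite index in an abelian group $\Lambda_\tau$, as follows.
\begin{itemize}
\item If $\tau$ is a torus between Seifert pieces $u$ and $v$, let $\Lambda_\tau=\gen{t_u}\times\gen{t_v}\subset A_\tau\otimes\Q$.
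\item If $\tau$ is a torus incident to just one Seifert piece $v$, write $A_\tau=\gen{h_v}\times\Z$ and let $\Lambda_\tau=\gen{t_v}\times\Z$.
\item If $\tau$ is a torus incident to no Seifert piece, let $\Lambda_\tau=A_\tau$.
\item If $\tau$ is an exceptional fiber $x$ with $x^p=h_v$, let $\Lambda_\tau=\gen{t_v}\times\Z/p$ and $x=(t_v^{d/p},1)$.
\end{itemize}
Whenever $\tau$ is incident to $v$, we have $A_\tau\cap\gen{t_v}=\gen{h_v}$. Form $\Lambda$ from $F$ and the $\Lambda_\tau$ by identifying the copies of each $t_v$. It is a graph product of cyclic groups.

Let $\Omega$ be the quotient of $\bigoplus_\tau\Lambda_\tau/A_\tau$ which identifies the copies of each $\gen{t_v}/\gen{h_v}$. As the incidence graph is a forest, $\Omega$ is built by successive pushouts of abelian groups along injections. So each $\Lambda_\tau/A_\tau$ injects into $\Omega$. Let $\Lambda_0$ be the kernel of the map $\Lambda\to\Omega$ which is the projection on each $\Lambda_\tau$ and trivial on $F$. Then $\Lambda_0\cap\Lambda_\tau=A_\tau$ and $\Lambda_0\cap\gen{t_v}=\gen{h_v}$.

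Realize $\Lambda$ by a tree of spaces with vertex groups $F$, $\Lambda_\tau$ and $\gen{t_v}$, whose edge spaces are circles and points. Let $X_0$ be the regular cover with group $\Lambda_0$. Lift the underlying tree to the underlying graph of $X_0$. The part $X$ of $X_0$ over this lift has fundamental group $\widehat\Gamma$. Map each vertex space outside $X$ to one in $X$ by a deck transformation. The two ends of each remaining edge cylinder are then sent to loops representing the same $h_v$, or to points. So the map extends to a retraction $X_0\to X$.
\end{proof}

We use the following descendant of Makanin's theorem. It is the special case of~\cite{DL} in which the constraints are cosets.

\begin{theorem}[Diekert--Lohrey~\cite{DL}]\label{thm:DL}
Given a graph product of cyclic groups, a finite system of equations with constants in it, and a coset of a finite index subgroup for each unknown, one can decide whether there is a solution lying in these cosets.
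\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
By adding unknowns, we may assume that the system consists of equations $x=c_i$ and of $n$ equations $R_j=1$, where each $R_j$ is a word of length three in the unknowns. The latter define a triangular complex. Let $\pi\colon\widehat\Gamma\to\Gamma$ be induced by inclusion. Let $\mathcal M\subset\widehat\Gamma$ consist of $1$, one meridian for each edge or circle of $\alpha$, and the inverses of these meridians.

For each choice of elements $m_{jk}\in\mathcal M$, form a system over $\widehat\Gamma$ as follows. Replace $x=c_i$ by $x=[\omega_{c_i}]$, replace $q$ by $q\pi$, and replace $R_j=1$ by
\[
R_j=\prod_{k=1}^{Cn}y_{jk}\,m_{jk}\,y_{jk}^{-1},
\]
where the $y_{jk}$ are new unknowns. A solution of any of these finitely many systems projects to a solution of the original one. Conversely, by Lemma~\ref{lem:bounded}, each solution of the original system lifts to a solution of one of them.

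Such a system is solvable in $\widehat\Gamma$ if and only if it has a solution in $\Lambda_0$ with the prescribed values under $q\pi r$; to pass from $\Lambda_0$ to $\widehat\Gamma$, apply $r$. Theorem~\ref{thm:DL} decides this.
\end{proof}

\section{Images of knot groups and nonexistence of epimorphisms}\label{sec:images}

In this section we show that congruence conditions suffice to rule out an epimorphism. Put $G=G(K)$.

\begin{theorem}\label{thm:index}
There is an integer $B$, depending on $K$ and $K'$, such that every homomorphism $\varphi\colon G\to\Gamma$ satisfies one of the following:
\begin{enumerate}
\item $\varphi(G)$ lies in a proper subgroup of $\Gamma$ of index at most $B$;
\item there is an epimorphism $\rho\colon\varphi(G)\to\Gamma$, such that $\rho\varphi$ is meridional if $\varphi$ is.
\end{enumerate}
\end{theorem}

We will not need to compute $B$. Fix a triangular complex $P$ with $\pi_1P=G$, and let $n$ be its number of faces. Write $H=\varphi(G)$, let $\psi\colon\Gamma\to\Z$ be the abelianization, and define $e\ge0$ by $\psi(H)=e\Z$. We use two known inequalities, in which $x$ denotes the Thurston norm.

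\begin{theorem}\label{thm:known}
Let $Y$ be a compact orientable irreducible 3-manifold with torus boundary, and let $\theta\colon G\to\pi_1Y$ be an epimorphism.
\begin{enumerate}
\item \textup{(Agol--Liu \cite[Theorem~3.1]{AL})} The hyperbolic pieces of $Y$ have total volume at most $\pi n$.
\item \textup{(S\'anchez-Peralta \cite[Theorem~1.2]{SP})} $x_Y(\xi)\le x_{E(K)}(\theta^*\xi)$ for all $\xi\in H^1(Y)$.
\end{enumerate}
\end{theorem}

\subsection{Subgroups with cyclic abelianization}

Let $M$ be a compact orientable irreducible 3-manifold with nonempty boundary. Let $H'\le\pi_1M$ be a noncyclic quotient of $G$. By Scott's theorem~\cite{Sc}, the corresponding cover has a compact irreducible core $Y$, which we call a \emph{core of $H'$}. Its boundary is nonempty and has total genus at most $b_1(Y)\le1$. Hence $\partial Y$ is a single torus and $H_1(Y)=\Z$. This torus is incompressible since $H'$ is not cyclic.

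We use Waldhausen's theorem \cite[Theorem~13.6]{He} in the following form. A proper $\pi_1$-injective map between compact orientable irreducible 3-manifolds with nonempty incompressible toral boundary is properly homotopic to a finite covering, unless the domain is $T^2\times I$ and the map is properly homotopic into the boundary.

\begin{lemma}\label{lem:side}
Suppose $\partial M$ consists of incompressible tori, and an incompressible torus $T$ cuts $M$ into $L$ and $L'$, where $L'$ meets $\partial M$. If $\pi_1\partial Y$ is conjugate into $\pi_1L$, then so is $H'$.
\end{lemma}

\begin{proof}
Realize the inclusion of $H'$ by a map $Y\to M$ which sends $\partial Y$ into the interior of $L$, and for which the preimage of $T$ is incompressible with as few components as possible. A component of the preimage of $L'$ has its whole boundary mapped to $T$, so its map to $L'$ is not properly homotopic to a covering. By Waldhausen's theorem it can be pushed into $L$. By minimality there is no such component.
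\end{proof}

Call a subgroup of $\Gamma$ \emph{small} if it is cyclic or conjugate into the group of one side of a JSJ torus, and \emph{large} otherwise.

\begin{lemma}\label{lem:small}
Every small subgroup lies in a proper subgroup of $\Gamma$ whose index is bounded in terms of $K'$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is residually finite, it has a noncyclic finite quotient. This takes care of the cyclic subgroups. The group of a JSJ torus $T$ is separable in $\Gamma$ by~\cite{Ha}. So in some finite quotient its image is properly contained in the images of the groups of both sides. In the corresponding regular cover of $N$, every vertex of the graph dual to the preimage of $T$ has valence at least two. A connected double cover of this graph gives a connected finite cover of $N$ in which each side has disconnected preimage. So neither side's group maps onto the monodromy group of this cover.
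\end{proof}

Suppose the root $N_0$ is Seifert fibered, with regular fiber $h$. Note that $\psi(h)\ne0$. Then $\Gamma$ is the free product of groups $\Gamma_1,\dots,\Gamma_t$ amalgamated along $\gen h$. Each $\Gamma_i$ is either the cyclic group of an exceptional fiber of $N_0$, or the group of a component $E_i$ of $\overline{N-N_0}$, which is the exterior of a companion knot. Put $A_i=\Gamma_i$ in the first case and $A_i=\pi_1\partial E_i$ in the second. The group $\Gamma_0=\pi_1N_0$ is the free product of the $A_i$ amalgamated along~$\gen h$.

\begin{lemma}\label{lem:structure}
Suppose $H$ is large, and let $Y$ be a core of $H$.
\begin{enumerate}
\item If $N_0$ is hyperbolic, then $H$ has finite index in $\Gamma$.
\item Suppose $N_0$ is Seifert fibered. After conjugating $H$, we have $\pi_1\partial Y\le\Gamma_0$, and $H$ is the free product of finitely many subgroups $g_jH_jg_j^{-1}$ amalgamated along $\gen{h^k}$, for some $k\ge1$. Here $g_j\in\Gamma_0$, the group $H_j$ has finite index $d_j$ in some $\Gamma_{i(j)}$, and $A_{i(j)}H_j=\Gamma_{i(j)}$. Every $i\in\{1,\dots,t\}$ occurs as some $i(j)$. If $\Gamma_{i(j)}$ is not cyclic, then $k\le d_j$, and an incompressible torus cuts off from $Y$ a $d_j$-fold cover of $E_{i(j)}$.
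\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:side}, $\pi_1\partial Y$ is not conjugate into the group of a component of $\overline{N-N_0}$. If $N_0$ is hyperbolic, it is therefore conjugate into $\pi_1\partial N$, and Waldhausen's theorem gives~(1).

For (2), realize the inclusion by a map $Y\to N$ which sends $\partial Y$ into the interior of $N_0$, and for which the preimage of $\bigcup\partial E_i$ is incompressible with as few components as possible. Cut $Y$ along this preimage, and let $Y_0$ be the part containing $\partial Y$. By Waldhausen's theorem we may assume that every other part is a finite cover of some $E_i$; it cannot cover $N_0$, since it misses $\partial N$. So all other parts are adjacent to $Y_0$ only. Since $H_1(Y)=\Z$, every closed surface in $Y$ separates. Hence each of these covers has connected boundary, which gives $A_{i(j)}H_j=\Gamma_{i(j)}$. Every $E_i$ is covered because $H$ is large, and for the same reason $Y_0$ is not $T^2\times I$.

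The group $\Gamma_0/\gen h$ is a free product of cyclic groups. So every $\Z^2$ in $\Gamma_0$ meets $\gen h$ nontrivially, and elements of $\Gamma_0-\gen h$ have abelian centralizers in $\Gamma_0$. Thus $\pi_1Y_0$ has nontrivial center, $Y_0$ is Seifert fibered, and its regular fiber is a power $h^k$. Its base is planar, again because closed surfaces separate. Therefore $H$ is the free product, amalgamated along $\gen{h^k}$, of the groups of the covers above and of the exceptional fibers of~$Y_0$.

An exceptional fiber of $Y_0$ is a nontrivial torsion element of $\Gamma_0/\gen h$, so it is conjugate in $\Gamma_0$ into a cyclic $\Gamma_i$. If a cyclic $\Gamma_i$ does not occur, add the redundant factor $\gen{h^k}\le\Gamma_i$. Finally, $h^k$ is primitive in the boundary torus of each cover, so $k\le d_j$.
\end{proof}

\subsection{Bounding the image in homology}

When $N$ has a hyperbolic piece, volume will bound $e$. Otherwise we need the following lemma, which is a combinatorial version of the bounded relative cycles of~\cite{AL}. It is used again in Section~\ref{sec:list}.

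Let $U$ be a solid torus or a copy of $T^2\times I$ in the interior of $N$. Let $\alpha\subset\partial U$ be a union of disjoint simple closed curves, each nontrivial in $\Gamma$, with at least one on each component of $\partial U$. Suppose $f\colon P\to N$ meets $\alpha$ in $m$ points and is transverse to $\partial U$. Put $Z=f^{-1}(U)$ and $\partial Z=f^{-1}(\partial U)$. For $z\in H_2(Z,\partial Z)$, let $w(z)\in\Z^m$ record the multiplicities with which the cycle $\partial z$ passes through the points of $f^{-1}(\alpha)$.

\begin{lemma}\label{lem:cycles}
There is a computable increasing function $b(n,m)$ with the following property. After modifying $f$ away from $f^{-1}(\alpha)$, without changing $f^{-1}(\alpha)$ or the induced map on $\pi_1$, the image of $w$ is generated by vectors of $\ell^1$-norm at most $b(n,m)$.
\end{lemma}

\begin{proof}
About each point of $f^{-1}(\alpha)$ take a small disk, which $\partial Z$ cuts in half. Triangulate the rest of $P$, using a number of triangles bounded in terms of $n$ and $m$. Arrange that the vertices miss $\partial Z$, and that the boundary of each small disk consists of three edges, each meeting $\partial Z$ at most once. Homotope the other edges in $N-\alpha$, fixing their ends, to meet $\partial U$ minimally. Then every arc of $\partial Z$ in a triangle joins two different sides. The annuli $\partial U-\alpha$ are $\pi_1$-injective in $N-\alpha$, so we can redefine $f$ to remove the circles of $\partial Z$ inside triangles.

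Now $Z$ is a union of cells: half-disks, and regions of triangles. Call a cell a \emph{band} if it lies between two parallel arcs in a triangle, and \emph{special} otherwise. A triangle contains at most four special cells. Call the components of the intersections of $Z$ with edges \emph{segments}. A band has two segments in its boundary, and a special cell has at most three.

An integral combination of special cells extends to a relative cycle if and only if its boundary vanishes in the group
\[
\Z\{\text{segments}\}\big/\gen{\text{boundaries of bands}}.
\]
Each relation identifies two segments up to sign. So this group is a direct sum of copies of $\Z$ and $\Z/2$, and each segment is a generator of one summand. The conditions on the coefficients of the special cells therefore say that certain signed sums of them are zero, or even. The total number of terms in these sums is bounded in terms of $n$ and $m$. Thus the lattice of allowed coefficients belongs to a computable finite list. Since $w(z)$ is the vector of coefficients of the half-disks, up to signs, the lemma follows.
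\end{proof}

\begin{lemma}\label{lem:e}
Suppose $N$ has at least two pieces, all Seifert fibered. Then $e$ is bounded as $\varphi$ ranges over the homomorphisms with large image.
\end{lemma}

\begin{proof}
Take $f$ from Lemma~\ref{lem:straight}, and fix a JSJ torus $T$. In the two adjacent pieces choose fibers $\alpha_1$ and $\alpha_2$ as in~\eqref{eq:fiber}. Choose a product neighborhood $U$ of $T$ whose boundary tori $T_1$ and $T_2$ contain $\alpha_1$ and $\alpha_2$ respectively, and apply Lemma~\ref{lem:cycles}. Let $N_i$ be the component of $\overline{N-U}$ containing $T_i$. Put $P_i=f^{-1}(N_i)$ and $\partial_iZ=f^{-1}(T_i)$.

For $z\in H_2(Z,\partial Z)$, write $\partial z=\partial_1z+\partial_2z$ accordingly, and put
\[
[z]=f_*\partial_1z=-f_*\partial_2z\in H_1(U)=H_1(T).
\]
The intersection numbers of $[z]$ with the two fiber slopes are signed sums of entries of $w(z)$. They determine $[z]$, since the slopes differ. So the group of classes $[z]$ is generated by elements of a finite set which does not depend on $\varphi$. Each $\psi[z]$ is divisible by $e$. Hence, if $e$ is large enough, $\psi[z]=0$ for all $z$. We derive a contradiction from this.

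The class in $H^1(\partial Z;\Q)$ which is $f^*\psi$ on $\partial_1Z$ and zero on $\partial_2Z$ vanishes on every $\partial z$, so it extends over $Z$. By the Mayer--Vietoris sequence, some class in $H^1(P;\Q)$ restricts to $f^*\psi$ on $P_1$ and to zero on $P_2$. But $f^*\psi$ spans $H^1(P;\Q)$. Therefore $f^*\psi$ vanishes on $P_i$ for $i=1$ or~$2$.

The knot $K'$ is built from torus knots by cabling and connected sum, so it is fibered. We may assume that the fibration restricts to a fibration of $N_i$. The components of its fiber $F_i$ have negative Euler characteristic. By homotopy lifting, $f$ can be deformed into
\[
N'=L\cup(F_i\times I),\qquad\text{where } L=\overline{N-N_i}.
\]
The image $H'$ of $G$ in $\pi_1N'$ maps onto a conjugate of $H$, so it is not cyclic. Let $Y'$ be a core of~$H'$.

The annuli $L\cap(F_i\times I)$ are incompressible, and the boundary subgroups of each component of $F_i$ form a malnormal family. So in the Bass--Serre tree of this splitting of $\pi_1N'$, paths of length three have trivial stabilizers. It follows that $\pi_1\partial Y'\cong\Z^2$ fixes a vertex, and so is conjugate into $\pi_1L$. Choose a map $Y'\to N'$ realizing the inclusion, which sends $\partial Y'$ into the interior of $L$ and has incompressible preimage of the annuli. Each component of the preimage would be a closed orientable incompressible surface with cyclic group. So the preimage is empty, and $H'$ is conjugate into $\pi_1L$. Then $H$ is small, a contradiction.
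\end{proof}

\subsection{Folding at the root}

Even when the indices $d_j$ in Lemma~\ref{lem:structure}(2) are bounded, the conjugators $g_j$ are not. We deal with them by a folding argument in the style of Stallings~\cite{St}. Put $A=H_1(\Gamma_0)$. This is the direct sum of the $A_i$ with their copies of $h$ identified, and we regard each $A_i$ as a subgroup of~$A$.

\begin{lemma}\label{lem:fold}
In the situation of Lemma~\ref{lem:structure}(2), let $S\le A$ be generated by the groups $H_j\cap A_{i(j)}$. Then either $H$ lies in a proper subgroup of $\Gamma$ of index at most $[A:S]$, or there is an epimorphism $H\to\Gamma$ which fixes $h^k$.
\end{lemma}

\begin{proof}
Consider any finite family of pairs $(g_j,H_j)$ such that $g_j\in\Gamma_0$, $H_j$ has finite index in $\Gamma_{i(j)}$, $A_{i(j)}H_j=\Gamma_{i(j)}$, and every $i$ occurs. Define $S$ as in the statement. Let $H^+$ be generated by the $g_jH_jg_j^{-1}$ and $[\Gamma_0,\Gamma_0]$. It contains the preimage of $S$ in $\Gamma_0$. Call the family \emph{good} if there are $a_j\in A_{i(j)}$ such that the groups $a_jH_ja_j^{-1}$ generate~$\Gamma$.

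If the original family is good, the maps $g_jyg_j^{-1}\mapsto a_jya_j^{-1}$ agree on $h^k$ and define the required epimorphism. We modify the family by two moves.
\begin{enumerate}
\item[(a)] Replace $H_j$ by $\gen{H_j,\,S\cap A_{i(j)}}$.
\item[(b)] Suppose $j\ne l$, $i(j)=i(l)$, and $[g_l]\in[g_j]+a+S$ for some $a\in A_{i(j)}$. Replace the two pairs by the single pair $(g_j,\gen{H_j,\,aH_la^{-1}})$.
\end{enumerate}
Neither move decreases $S$ or $H^+$.

We claim that if the family is good after a move, then it was good before. For (b), take $a_l=a_ja$. For (a), note that for every choice of the $a_j$, the group generated by the $a_jH_ja_j^{-1}$ contains
\[
S_i=\gen{H_j\cap A_i : i(j)=i}\le A_i
\]
for each $i$, since $A_i$ is abelian. If $s\in S\cap A_i$, write $s=\sum_{i'}s_{i'}$ with $s_{i'}\in S_{i'}$. Then $s_{i'}\in\gen h$ for $i'\ne i$, so this equation holds in $A_i\le\Gamma$. Hence $s$ already lies in that group, which proves the claim.

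A move which changes the family lowers an index or the number of pairs. So we reach a family which no move changes. For this family, $H_j\cap A_{i(j)}=S\cap A_{i(j)}$. If $S=A$, then $H_j=A_{i(j)}H_j=\Gamma_{i(j)}$ for all $j$, and the family is good.

Otherwise let $\Gamma_0$ act on $A/S$ by translation. If $i(j)=i$, then every $A_i$-orbit is isomorphic, as an $A_i$-set, to $A_i/(S\cap A_i)=\Gamma_i/H_j$. Since (b) does not apply, the points $-[g_j]$ with $i(j)=i$ lie in distinct $A_i$-orbits. We can therefore extend the action of $A_i$ to $\Gamma_i$, orbit by orbit, so that $H_j$ fixes $-[g_j]$. These actions agree on $h$, so they define a transitive action of $\Gamma$ on $A/S$. The stabilizer of $0$ contains $H^+$, and hence $H$. It is a proper subgroup of index at most the original $[A:S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Lemma~\ref{lem:small} we may assume that $H$ is large. Let $Y$ be a core of $H$. We first ignore meridians.

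If $N_0$ is hyperbolic, then $H$ has finite index by Lemma~\ref{lem:structure}, and Theorem~\ref{thm:known}(1) bounds the index.

Suppose $K'$ is a torus knot, with $\Gamma=\gen{x,y\mid x^p=y^q}$. If $e$ and $pq$ have a common prime factor, then conclusion (1) holds. Otherwise $x\mapsto x^e$, $y\mapsto y^e$ is an isomorphism of $\Gamma$ onto $\psi^{-1}(e\Z)$. Applying its inverse to $H$, we may assume $e=1$. Then $S=A=H_1(\Gamma)$, and Lemma~\ref{lem:fold} gives conclusion~(2).

Suppose $N_0$ is a cable space or a composing space. We claim that $e$ is bounded. If all pieces are Seifert fibered, this is Lemma~\ref{lem:e}. If some $E_i$ contains a hyperbolic piece, then Theorem~\ref{thm:known}(1) bounds $d_j$ for $i(j)=i$. This bounds $k$, and $e$ divides $k\psi(h)\ne0$.

Each $E_i$ is the exterior of a nontrivial companion with nonzero winding number, so $x_{E_i}(\psi)\ge1$. The Thurston norm is additive along incompressible tori \cite[Proposition~3.5]{EN} and multiplicative in finite covers \cite[Corollary~6.13]{Ga}. So whenever $\Gamma_{i(j)}$ is not cyclic, Theorem~\ref{thm:known}(2) gives
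\[
d_j\le x_Y(\psi|_H)\le e\,(2g(K)-1).
\]
Thus $k$ is bounded. So are the remaining $d_j$, because each $H_j$ contains $h^k$. Choosing one $j$ for each $i$, we have $[A:S]\le\prod d_j$. Now Lemma~\ref{lem:fold} applies.

Finally, suppose $\varphi$ sends a meridian to a meridian $\mu$ of $K'$. Then $\mu$ lifts to a simple closed curve in the boundary of the cover with group $H$. By the relative core theorem~\cite{Mc} we may choose $Y$ with $\mu\in\pi_1\partial Y$.

If $K'$ is prime, the centralizer of $\mu$ is a conjugate of $\pi_1\partial N$, by~\cite[Chapter~VI]{JS}. So by Waldhausen's theorem $Y$ finitely covers $N$. Its boundary is connected and the meridian lifts, so the covering extends to a covering of $S^3$. Hence $H=\Gamma$, and we take $\rho$ to be the identity.

If $K'$ is composite, then $h$ is a meridian, and the centralizer of $\mu$ is a conjugate of $\Gamma_0$ containing $\pi_1\partial Y$. A subgroup $\Z^2$ lies in at most one conjugate of $\Gamma_0$. So after the conjugation in Lemma~\ref{lem:structure}(2), $\mu$ is central in $\Gamma_0$ and lies in $\pi_1\partial Y$. It is therefore a power of the fiber $h^k$ of $Y_0$, and the epimorphism of Lemma~\ref{lem:fold} fixes it.
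\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard a Wirtinger presentation of $G$ as a system of equations whose solutions in $\Gamma$ are the homomorphisms $G\to\Gamma$. For (1), run two procedures in parallel.

The first enumerates tuples in $\Gamma$, together with words in their entries. It stops when a tuple solves the system and the words equal the generators of $\Gamma$. Since the word problem in $\Gamma$ is solvable, this can be carried out, and it stops exactly when an epimorphism exists.

The second computes, for $B=1,2,\dots$, the quotient $Q_B$ of $\Gamma$ by the intersection of all subgroups of index at most $B$. For each tuple which generates $Q_B$, it uses Theorem~\ref{thm:equations} to test whether the system has a solution with these values in $Q_B$. It stops if all the answers for some $B$ are negative. If an epimorphism exists, it never stops. If none exists, then every homomorphism satisfies conclusion (1) of Theorem~\ref{thm:index}, so it stops.

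For (2), do the same with the added requirement that a fixed meridian of $K$ be sent to a fixed meridian of $K'$ or to its inverse.

For (3), fix meridian-longitude pairs $(\mu,\lambda)$ of $K$ and $(\mu',\lambda')$ of $K'$, compatible with the orientation of $S^3$. A proper degree one map exists if and only if some homomorphism sends $(\mu,\lambda)$ to $(\mu',\lambda')$ or to $(\mu'^{-1},\lambda'^{-1})$. Necessity is a consequence of Property~P; see \cite[Section~1]{BBRoW}. Sufficiency holds because $N$ is aspherical. So Theorem~\ref{thm:equations} applies directly.
\end{proof}

\section{Listing the knots below a given knot}\label{sec:list}

In this section we compute a finite set of knots which contains every $K'$ with $K\ge K'$. The outline is that of Agol and Liu~\cite{AL}: bound the JSJ pieces, then bound the gluings by replacing companions with solid tori. We give the argument in order to show that the bounds are computable.

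\subsection{Short geodesics and exceptional fibers}

\begin{proposition}\label{prop:thick}
From $K$ one can compute $\delta>0$ and $p_0$ such that, whenever $K\ge K'$, all closed geodesics in hyperbolic pieces of $N=E(K')$ have length at least $\delta$, and all exceptional fibers in Seifert pieces have order at most $p_0$.
\end{proposition}

\begin{proof}
An exceptional fiber of the root has order at most $2g(K')+1$, by the genus formula for torus and cable knots, and $g(K')\le g(K)$ by Theorem~\ref{thm:known}(2). For the other cases, realize an epimorphism by a map $f\colon P\to N$ as in Lemma~\ref{lem:straight}. We first construct a solid torus $U$, with meridian $s$, and coherently oriented parallel curves $\alpha\subset\partial U$. They will be such that $f$ meets $\alpha$ in at most $C_0n$ points, for an absolute constant $C_0$, while $|\alpha\cdot s|$ is large.

For an exceptional fiber of order $p$, take $\alpha$ from~\eqref{eq:fiber}. Let $U$ be a fibered neighborhood of the exceptional fiber with $\alpha\subset\partial U$. Then $|\alpha\cdot s|=p$.

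For a short geodesic, let $R$ be the radius of its Margulis tube for the Margulis number $\epsilon=0.1$. If the geodesic is shorter than a computable bound, then $R$ exceeds any prescribed value; see~\cite{Me}. Assume $R\ge2$. The boundary of the tube is a flat torus, of area $a$ say, with no essential loop shorter than $\epsilon$. The vectors of a reduced basis of its lattice have length at most $2a/\epsilon$, and one of them makes an angle of at least $\pi/6$ with the meridian. Let $\alpha$ consist of parallel geodesics in this direction, with total length between $2a/\epsilon$ and $4a/\epsilon$. Then $|\alpha\cdot s|\ge\sinh R$.

Translate $\alpha$ randomly in the torus, and then move it radially to a random radius in $[R-1,R]$. This shell is 4-bilipschitz to the product of the torus with a unit interval. So the expected number of intersections with the hexagons is at most $16(4/\epsilon)\pi n$. Choose a generic position with at most this many, and let $U$ be the tube with $\alpha$ on its boundary.

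In both cases it now suffices to show that $|\alpha\cdot s|\le b(n,C_0n)$. Suppose not, and apply Lemma~\ref{lem:cycles}. For $z\in H_2(Z,\partial Z)$, the class $f_*\partial z\in H_1(\partial U)$ is a multiple of $s$. Its intersection number with $\alpha$ is a signed sum of the entries of $w(z)$. This number must vanish on the generators supplied by the lemma, so $f_*\partial z=0$ for all~$z$.

Put $N^\circ=\overline{N-U}$, and let $\ell\in H^1(N^\circ)$ be the linking number with the core of $U$. The restriction of $f^*\ell$ to $\partial Z$ extends rationally over $Z$. So $f^*\ell$ extends to a class in $H^1(P;\Q)$, which equals $cf^*\psi$ for some $c\in\Q$. Thus $\ell-c\psi$ vanishes on the image of every loop in $\partial Z$, and takes the value $1$ on $s$. Its kernel in $H_1(\partial U)$ is generated by a slope $\sigma\ne s$.

We can therefore homotope $f|_{\partial Z}$ within $\partial U$ into a curve of slope $\sigma$. Extend the homotopy over $P$, keeping $Z$ in $U$ and the rest in $N^\circ$. Now $f$ misses a parallel curve, whose exterior in $N$ we call $N'$. Enlarge $U$ slightly to contain this curve in its interior. Then $N'$ is the union of $N^\circ$ and a cable space or a collar. It is irreducible, with two incompressible boundary tori. The image $H'$ of $G$ in $\pi_1N'$ maps onto $\Gamma$. Let $Y'$ be a core of~$H'$.

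In the Seifert case, the torus separating the given piece from $\partial N$ is still a JSJ torus of $N'$. So $\pi_1\partial Y'$ is conjugate into the group of one of its sides $L$, and both sides meet~$\partial N'$.

In the hyperbolic case, the piece with $U$ removed is a hyperbolic manifold $M^\circ$, by~\cite{Ko}. So $\pi_1\partial Y'$ is conjugate into $\pi_1L$, where $L$ is a component of $\overline{N'-M^\circ}$ or a collar of $\partial N$. The complement of $L$ contains one of the two boundary tori of~$N'$.

In either case Lemma~\ref{lem:side} shows that $H'$ is conjugate into $\pi_1L$. The image of $\pi_1L$ in $\Gamma$ is small or abelian, hence proper. This is a contradiction.
\end{proof}

\subsection{A finite list of candidates}

We need an effective form of the hyperbolic Dehn surgery theorem \cite{HK}, \cite[Corollary~6.13]{FPS}. If a slope on one cusp of a finite volume hyperbolic 3-manifold has normalized length $L\ge8$, then the filled manifold is hyperbolic, and the core of the filling is a geodesic of length less than $2\pi/(L^2-29)$.

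\begin{proof}[Proof of Theorem~\ref{thm:list}]
Suppose $K\ge K'$ with $K'$ nontrivial. The JSJ splitting of $\Gamma$ is 2-acylindrical, so by Weidmann's theorem~\cite{We} the number of pieces is at most $4\operatorname{rank}(G)-3$.

By Theorem~\ref{thm:known}(1) and Proposition~\ref{prop:thick}, each hyperbolic piece has volume at most $\pi n$ and no closed geodesic shorter than $\delta$. The argument of J{\o}rgensen and Thurston (see~\cite{KR}) then triangulates it with a computably bounded number of tetrahedra. Hyperbolicity is decidable~\cite{Ku}, so we can list the possible hyperbolic pieces.

Each torus $T$, whether $\partial N$ or a JSJ torus, bounds a knot exterior $E_T\subset N$. Let $\mu_T$ and $\lambda_T$ be its meridian and longitude. The pieces, marked with these slopes, determine $N$ up to finitely many choices, so it remains to bound the markings.

Let $M$ be a piece with boundary tori $T_0,\dots,T_r$, where $M\subset E_{T_0}$. Then $M$ is the exterior of a link $L_0\cup\dots\cup L_r$ in $S^3$ in which $L_1\cup\dots\cup L_r$ is a trivial link~\cite{Bu}. The meridians of this link are $\mu_{T_0},\lambda_{T_1},\dots,\lambda_{T_r}$. The other marked slopes are its longitudes, which the meridians determine. For $i\ge1$, replacing $E_{T_i}$ by a solid torus with meridian $\lambda_{T_i}$ turns $N$ into the exterior of a knot $K''$. There is an epimorphism $G(K')\to G(K'')$; see for example~\cite[Section~4]{CS}. So Proposition~\ref{prop:thick} applies to $K''$ too.

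Suppose $M$ is hyperbolic. Filling along $\mu_{T_0}$ gives a non-hyperbolic manifold, so this slope has normalized length less than~$8$. If $\lambda_{T_i}$ has normalized length $L\ge8$, then filling along it gives a hyperbolic piece of $E(K'')$, so $\delta<2\pi/(L^2-29)$. Thus all the meridians lie in a computable finite set.

If $M$ is a composing space, its marking is determined up to homeomorphism by $r$, which is bounded. If $M$ is a $(p,q)$ torus knot exterior, then $p,|q|\le p_0$. If $M$ is a $(p,q)$ cable space, then $p\le p_0$, and either $|q|=1$ or $E(K'')$ has the $(p,q)$ torus knot exterior as a piece. So again $|q|\le p_0$.

We obtain a computable finite list of triangulated manifolds, each with a marked boundary slope, which contains $(E(K'),\mu')$ for every nontrivial $K'$ with $K\ge K'$. Using 3-sphere recognition, discard those whose filling is not $S^3$. Each remaining manifold is a knot exterior, and we find a diagram for it by a search. Add the mirror images and the trivial knot, and apply Theorem~\ref{thm:main} to each knot on the list.
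\end{proof}

\end{document}
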